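\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Functoriality of the Full Isovariant Structure Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\rel}{\text{\rm rel }}
\newcommand{\id}{\text{\rm id}}
\newcommand{\pr}{\text{\rm pr}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Cappell, Weinberger and Yan proved that the isovariant structure set relative to the singular part is functorial for equivariant maps, when the singular parts have codimension at least three. We extend this to the whole isovariant structure set, for every finite group and for maps that are oriented in the equivariant sense. The codimension condition is needed only in the target. We show that it cannot be lowered to two, and that the classical conditions of orientability and dimension modulo four cannot take the place of the equivariant orientation.
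\end{abstract}

\section{Introduction}

Isovariant surgery classifies group actions one stratum at a time. An equivariant map need not respect the strata, and may push the whole free part into the fixed set. Under the big gap hypothesis, equivariant homotopy equivalences can often be made isovariant \cite{sch}, but without it there is no evident reason for an equivariant map to act on isovariant structures.

Cappell, Weinberger and Yan \cite{cwy} found that it does act, provided the structures are homeomorphisms on the non-free part $M_s$. If $\dim M=\dim N$ and both $M_s$ and $N_s$ have codimension $\ge 3$, they associate to an equivariant map $M\to N$ a map ${\mc S}_G(M,\rel M_s)\to{\mc S}_G(N,\rel N_s)$; see also \cite{na}. For groups of odd order, the surgery obstructions split over the strata \cite{lm}, so the strata can be studied separately. For groups of even order, the strata are tied together by nontrivial transfers. We prove a functoriality that allows all the strata to vary, for all finite groups.

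Throughout, $G$ is finite and $G$-manifolds are locally linear. Fix a family $\mc F$ of subgroups, closed under conjugation and passage to subgroups, and write
\[
M_H=\{x\colon G_x=H\},\qquad M^{>\mc F}=\{x\colon G_x\notin{\mc F}\}.
\]
For compact $M$, let ${\mc S}_G(M,\rel M^{>\mc F})$ be the isovariant structure set of \cite{w}, taken relative to $M^{>\mc F}$ and the boundary. For ${\mc F}=\{e\}$ this is ${\mc S}_G(M,\rel M_s)$. For the family of all subgroups it is the full structure set ${\mc S}_G(M)$. We assume that $M_H$ has dimension $\ge5$ for $H\in\mc F$. As in \cite{cwy}, we use periodic $L$-spectra; the resulting extra copies of $\bb Z$ are discussed in Section 5.

The closure $\overline{N_H}$ is a union of components of $N^H$. We say that $N$ has \emph{small gap} if $\overline{N_H}-N_H$ has codimension $\ge3$ in $\overline{N_H}$ for all $H\in\mc F$. An equivariant map $f\colon M\to N$ is \emph{admissible} if $f(M_H)\subset\overline{N_H}$ for all $H\in\mc F$. This only asks that each stratum has a stratum to be sent to. It is automatic when $N_H$ is dense in $N^H$ for all $H\in\mc F$.

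An \emph{orientation} of $f$ assigns to each $H\in\mc F$ and $x\in M^H$ an isotopy class of $H$-homeomorphisms from a neighborhood of $x$ to a neighborhood of $f(x)$. The classes must be locally constant in $x$, and compatible with restriction and conjugation. This is a topological version of the notion of Costenoble, May and Waner \cite{cmw}, and is close to the reference data of L\"uck and Madsen \cite{lm}. It involves only the fundamental groupoids of the fixed sets, and no map of tangent bundles is required.

\begin{thm}\label{main}
Let $M$ and $N$ be compact $G$-manifolds of the same dimension, and let $N$ have small gap. An admissible oriented equivariant map $f\colon M\to N$ induces a homomorphism
\[
f_*\colon{\mc S}_G(M,\rel M^{>\mc F})\to{\mc S}_G(N,\rel N^{>\mc F})
\]
with the following properties.
\begin{enumerate}
\item It depends only on the oriented equivariant homotopy class of $f$.
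\item $\id_*=\id$, and $(gf)_*=g_*f_*$ for any further such map $g$.
\item If $f$ is an embedding, then $f_*$ extends structures by the identity.
\item It commutes with enlarging $\mc F$. For the family of all subgroups, it commutes with restriction to the $G$-fixed sets, where it becomes $(f^G)_*$.
\end{enumerate}
\end{thm}

For ${\mc F}=\{e\}$, an orientation is an equivariant identification of the usual orientation systems. This is implicit in \cite{cwy}, where the obstruction groups carry an orientation character. We thus recover the theorem of \cite{cwy}, with no hypothesis on $M_s$. Here are two cases for the family of all subgroups.

\begin{cor}\label{cor}
Let $f\colon M\to N$ be an equivariant map of compact smooth $G$-manifolds of the same dimension.
\begin{enumerate}
\item Let $G={\bb Z}/2$, and let $N^G$ have codimension $\ge3$. Suppose $f$ sends each component of $M^G$ into a component of the same dimension, and equivariantly identifies the orientation systems of the manifolds and of their fixed sets. Then it induces ${\mc S}_G(M)\to{\mc S}_G(N)$. In particular, an equivariant homotopy equivalence of closed manifolds induces an isomorphism.
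\item Let $G$ be any finite group, let $N$ have small gap, and let $f$ be admissible. Suppose $M$ and $N$ have invariant almost complex structures, and $T_xM\cong T_{f(x)}N$ as complex $G_x$-representations for every $x$. Then $f$ canonically induces ${\mc S}_G(M)\to{\mc S}_G(N)$.
\end{enumerate}
\end{cor}

The codimension three in Theorem \ref{main} is sharp, already for the structure set considered in \cite{cwy}.

\begin{thm}\label{gap}
Let $G={\bb Z}/p$ with $p$ prime. There is an admissible oriented equivariant homotopy equivalence $M\to N$ of homotopy $7$-spheres with fixed sets $S^5$, such that
\[
{\mc S}_G(M,\rel M_s)\not\cong{\mc S}_G(N,\rel N_s),\qquad {\mc S}_G(M)\not\cong{\mc S}_G(N).
\]
\end{thm}

The most direct analogue of the non-equivariant theorem would ask only that corresponding strata are compatibly oriented and have the same dimension modulo $4$. This is false, if the induced maps are to respect fixed sets.

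\begin{thm}\label{quat}
Let $G=Q_8$ act on the quaternions $\bb H$ by left multiplication, and trivially on $F={\bb R}P^5\#{\bb R}P^5$. Then ${\mc S}_G(F\times D({\bb H}^2))\to{\mc S}(F)$ is onto, but ${\mc S}_G(F\times D({\bb H}))\to{\mc S}(F)$ is not. Hence there is no map from the first structure set to the second that covers the identity of ${\mc S}(F)$.
\end{thm}

The proof of Theorem \ref{main} rests on Weinberger's stratified surgery \cite{w}, as does \cite{cwy}. We also borrow from \cite{cwy} the use of Wall's principle that obstructions depend only on the $2$-skeleton. We embed stabilizations of $M$ and $N$ in one manifold $W$, which has the same local fundamental groupoids as $N$ on every stratum. We then construct a retraction from the structures on $W$ to those on $N$.

\section{Functoriality in All Strata}

In this section and the next, manifolds are second countable and have no boundary. A compact manifold is replaced by its interior. Open sets and open embeddings are understood to be equivariant unless a subgroup is specified.

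For $x\in X^H$ and $y\in Y^H$, let $\Gamma_H(x,y)$ be the set of isotopy classes of germs of $H$-homeomorphisms $(X,x)\to(Y,y)$. A \emph{chart} at $x$ is an open $H$-embedding $\phi\colon V\to X$ of an orthogonal $H$-representation, with $\phi(0)=x$. Charts can be shrunk radially. If $G_x=H$, a small chart extends to an open embedding of $G\times_HV$.

Translations along $V^H$, cut off inside a chart, show that the charts with domain $V$ form a fibre bundle over $X^H$. So a path $c$ in $X^H$ is covered by a family of charts $\phi_t$, and defines a \emph{transport}
\[
c_*=[\phi_1\phi_0^{-1}]\in\Gamma_H(c(0),c(1)).
\]
This depends only on the homotopy class of $c$. If $c$ is a loop with $c_*=1$, we can shrink the charts and append an isotopy, to obtain a loop of charts whose centers trace $c$ up to reparametrization.

Let $q\colon X\to Y$ be equivariant, with $\dim X=\dim Y+k$ and $k\ge0$. Regard $Y$ as $Y\times0\subset Y\times{\bb R}^k$. An orientation of $q$ consists of classes $o_H(x)\in\Gamma_H(x,q(x))$ of germs $X\to Y\times{\bb R}^k$, for $H\in\mc F$ and $x\in X^H$, such that
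\begin{equation}\label{par}
o_H(c(1))\,c_*=(qc)_*\,o_H(c(0))
\end{equation}
for all paths $c$ in $X^H$. We further require that $o_H(x)$ restricts to $o_K(x)$ for $K\subset H$, and that $o_{gHg^{-1}}(gx)=g\,o_H(x)\,g^{-1}$.

Orientations glue over open sets, compose, and extend uniquely along homotopies. Open embeddings and the projections $\pr\colon X\times{\bb R}^l\to X$ have canonical orientations. New Euclidean coordinates are always put on the right. Admissibility is also preserved by composition and homotopy.

Suppose $H\in\mc F$ and $Z$ is a manifold with trivial action. Every component of every fixed set in $G\times_HV$ is a linear space centered on the zero orbit. Hence:
\begin{itemize}
\item[$(*)$] An orientation of a map defined on $(G\times_HV)\times Z$ is the same as a family of classes $o_H$ over $[e,0]\times Z$ that satisfies \eqref{par}.
\end{itemize}

A \emph{cover} of $X$ is an order preserving family of open sets $X_i$, indexed by a countable poset $I$, such that $\{i\colon x\in X_i\}$ is nonempty and downward directed for each $x\in X$. Covers pull back along equivariant maps. A \emph{tube} is an open set that is empty or isomorphic to some $G\times_KV$. A countable basis of tubes for the topology of $X/G$, ordered by inclusion, is a cover. An open embedding $X\to X'$ is a \emph{$1$-equivalence} if $X_H\to X'_H$ is an equivalence of fundamental groupoids for all $H\in\mc F$.

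Fix $N$ with small gap, and a cover $(N_i)_{i\in I}$ by tubes. An \emph{enlargement} of $N$ consists of
\begin{enumerate}
\item a $G$-manifold $W$ with a cover $(W_i)_{i\in I}$;
\item an admissible oriented map $q\colon W\to N$ with $q(W_i)\subset N_i$;
\item an open embedding $j\colon N\times{\bb R}^k\to W$, with $j(N_i\times{\bb R}^k)\subset W_i$ and $qj=\pr$ as oriented maps.
\end{enumerate}
It is \emph{tight} if every $j\colon N_i\times{\bb R}^k\to W_i$ is a $1$-equivalence.

\begin{prop}\label{handle}
For every enlargement $(Q,q,j)$, there are a tight enlargement $(W,q',j')$ and an open embedding $u\colon Q\times{\bb R}^5\to W$, such that $u(Q_i\times{\bb R}^5)\subset W_i$, $j'=u(j\times\id)$, and $q'u=q\,\pr$ as oriented maps.
\end{prop}

\begin{proof}
We first describe how to attach countably many $r$-handles, for $r=1$ or $2$. For $\alpha=1,2,\dots$, suppose we are given $i_\alpha\in I$, $H_\alpha\in\mc F$, and a continuous family of open embeddings
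\[
\phi^\alpha_z\colon G\times_{H_\alpha}V_\alpha\to Q_{i_\alpha},\qquad z\in S^{r-1}.
\]
With $z$ now ranging over $S^r={\bb R}^r\cup\infty$, put
\[
B_0=Q\times{\bb R}\times\{|z|<1\},\qquad
B_\alpha=(G\times_{H_\alpha}V_\alpha)\times(\alpha,\alpha+1)\times\{|z|>\tfrac12\}.
\]
Form $Q'$ by gluing each $B_\alpha$ to $B_0$ along the open embedding
\[
(v,t,z)\mapsto(\phi^\alpha_{z/|z|}(v),t,z),\qquad \tfrac12<|z|<1.
\]
The $B_\alpha$ are disjoint because of the coordinate $t$. Two points with the same coordinate $z$ lie both in $B_0$ or both in $\coprod_{\alpha\ge1} B_\alpha$, so $Q'$ is Hausdorff. Thus $Q'$ is a $G$-manifold containing $B_0\cong Q\times{\bb R}^{1+r}$.

Let $Q'_i$ be the union of $Q_i\times{\bb R}\times\{|z|<1\}$ and the $B_\alpha$ with $i_\alpha\le i$. A point of $B_0$ has the same set of indices as its projection to $Q$. For a point of $B_\alpha-B_0$, the set of indices has the least element $i_\alpha$. So we have a cover.

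On $B_0$ we use the oriented map $q\,\pr$. It extends over $B_\alpha$, with values in $N_{i_\alpha}$, as soon as the map of centers
\[
S^{r-1}\to N_{i_\alpha}^{H_\alpha},\qquad z\mapsto q\phi^\alpha_z[e,0],
\]
extends over the disk. The components of $N_{i_\alpha}^{H_\alpha}$ are contractible, so this is automatic for $r=2$. By $(*)$, extending the orientation means extending a solution of \eqref{par} from $\{\frac12<|z|<1\}$ to the disk $\{|z|>\frac12\}$. For $r=2$ this is also automatic, since the annulus is connected. For $r=1$, the two centers $x,x'$ must have images joined by a path $\gamma$ in $N_{i_\alpha}^{H_\alpha}$, and we need
\begin{equation}\label{match}
[\phi^\alpha_{-1}(\phi^\alpha_1)^{-1}]=o_{H_\alpha}(x')^{-1}\,\gamma_*\,o_{H_\alpha}(x).
\end{equation}
The coordinate $z$ contributes no sign to this equation, because the circle is orientable. The extended map is admissible, since varying $z$ joins any new point to $B_0$ within its stratum. So under these conditions $Q'$ is an enlargement.

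For every $i$ and $K$, the stratum $(Q'_i)_K$ is obtained from $(Q_i)_K$, up to homotopy, by attaching spaces $A\times D^r$ along $A\times S^{r-1}$. Hence $1$-handles create no new components, while $2$-handles preserve the components and induce surjections on fundamental groups.

Now we choose the handles. For each $i\in I$, $H\in\mc F$, and component of $(Q_i)_H$, pick a point $x$ in the component. By admissibility, there is a path $\gamma$ in $N_i^H$ from $q(x)$ to a point $y\in(N_i)_H$. Put $x'=j(y,0)$. Choose small charts in $Q_i$ at $x$ and $x'$ that satisfy \eqref{match}, and attach the corresponding $1$-handle with index $i$. After attaching all these handles, every component of $(Q'_i)_H$ meets the image of $N_i$.

Next, for each $i$ and $H\in\mc F$, choose countably many loops that generate the fundamental groups of all the components of $(Q'_i)_H$. Each loop has null-homotopic image in $N_i^H$, so its transport is trivial by \eqref{par}. It is therefore covered by a loop of small charts in $Q'_i$. Attach a $2$-handle with index $i$ along each of these. In the resulting enlargement $W$, every component of $(W_i)_H$ is simply connected and meets the image of $N_i$.

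By the small gap, a component of $N_i^H$ meets $(N_i)_H$ either in the empty set, or in the complement of finitely many linear subspaces of codimension $\ge3$. Thus the components of $(N_i)_H$ are simply connected, and lie in distinct components of $N_i^H$. The map $q'$ shows that they remain distinct in $(W_i)_H$. So $W$ is tight.
\end{proof}

\section{The Assembly Map and the Induced Homomorphism}

We first state what we use from stratified surgery \cite[Chapters 6 and 10]{w}. The obstruction spectra originate in \cite{bq}, and the Whitehead theory in \cite{q}; see also \cite[Sections 4 and 5]{wy1}. Everything is taken with compact supports and relative to $X^{>\mc F}$.

Let $L(X)$ be the stable isovariant obstruction spectrum $L_G^{-\infty}(X,\rel X^{>\mc F})$. Let $K(X)$ be the isovariant Whitehead spectrum, truncated above degree $1$, so that its homotopy groups are the Whitehead, projective class and negative $K$-groups. Write $\tau_{\le0}$ for Postnikov truncation, and $\hat H$ for the Tate spectrum of an involution.

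\begin{enumerate}
\item[(S1)] There are fibrations of spectra
\begin{gather*}
S^{-\infty}(X)\to H(X/G;L(\text{loc}))\to L(X),\\
Wh(X)\to H(X/G;K(\text{loc}))\to K(X),\\
S(X)\to S^{-\infty}(X)\xrightarrow{\ \delta\ }\hat H(T(X)),\qquad T(X)=\tau_{\le0}Wh(X),
\end{gather*}
where $T(X)$ carries the duality involution. If $X$ is the interior of a compact $M$, then $\pi_0S(X)={\mc S}_G(M,\rel M^{>\mc F})$.
\item[(S2)] The fibrations are natural for open embeddings, which act on structures by extension by the identity. Isotopic embeddings induce the same homomorphisms. The fibrations are also compatible with enlarging $\mc F$, and with restriction to closed unions of strata.
\item[(S3)] The homology terms are cosheaves on $X/G$. Both assembly maps are equivalences when $X$ is a tube.
\item[(S4)] $L(X)$ and $K(X)$ have natural finite filtrations, with one quotient for each conjugacy class of $H\in\mc F$. The quotient is the ordinary obstruction spectrum, respectively Whitehead spectrum, of $X_H/(N_GH/H)$. It depends only on the fundamental groupoid, the orientation character and the dimension.
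\item[(S5)] Crossing with $\bb R$ naturally loops the first and third fibrations. It leaves the second unchanged, apart from the usual sign twist of the involution.
\end{enumerate}

Put ${\mc S}_m(X)=\pi_{m-\dim X}S(X)$. By (S5) we identify ${\mc S}_*(X\times{\bb R})$ with ${\mc S}_*(X)$. An open embedding $X\times{\bb R}^l\to X'$ then induces a map ${\mc S}_*(X)\to{\mc S}_*(X')$.

For a cover $(X_i)_{i\in I}$ and any of the functors $E$ above, let
\[
E(X;I)=\text{cofibre}\Big(\hocolim_{i\in I}E(X_i)\to E(X)\Big).
\]
The map $\delta$ induces a composition
\[
S^{-\infty}(X;I)\to(\hat HT)(X;I)\to\hat H(T(X;I))\to\hat H(\tau_{\le0}T(X;I)).
\]
Denote its fibre by $S_I(X)$. There is a map $\kappa\colon S(X)\to S_I(X)$. The construction is compatible with crossing with $\bb R$. It is natural for open embeddings $u\colon X\to X'$ together with order preserving maps $\varphi\colon I\to I'$ such that $u(X_i)\subset X'_{\varphi(i)}$.

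\begin{prop}\label{cover}
If all the $X_i$ are tubes, then $\kappa$ is an equivalence. If $X$ and $X'$ have covers indexed by $I$, and an open embedding $X\to X'$ restricts to $1$-equivalences $X_i\to X'_i$, then $S_I(X)\to S_I(X')$ is an equivalence.
\end{prop}

\begin{proof}
By (S3), $S^{-\infty}$ and $T$ vanish on tubes. This gives the first statement.

For the second, note that the poset of indices at each point is contractible. In sheaves of spaces on $X/G$, the map $\hocolim X_i/G\to X/G$ is thus an equivalence on stalks. Since $X/G$ is metrizable and finite dimensional, the map is an equivalence \cite[Sections 6.5.4 and 7.2]{htt}. It follows that $E(X;I)$ vanishes when $E$ is a cosheaf. By (S1) and (S3), we get
\begin{equation}\label{rel}
S^{-\infty}(X;I)\simeq\Omega L(X;I),\qquad
\tau_{\le0}T(X;I)\simeq\tau_{\le0}\Omega K(X;I).
\end{equation}
The second equivalence also uses that cofibres and homotopy colimits preserve the property of having homotopy groups only in positive degrees.

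We also have $\hocolim(X_i)_H\simeq X_H$, by the Seifert--van Kampen theorem in the form \cite[Theorem A.3.1]{ha}. Therefore $X\to X'$ is itself a $1$-equivalence. A $1$-equivalence induces equivalences on $L$ and $K$ by (S4). So it induces equivalences on both spectra in \eqref{rel}, and hence on $S_I$.
\end{proof}

For a tight enlargement $W$ of $N$, Proposition \ref{cover} shows that $\kappa j_*$ is an isomorphism. Define the retraction
\[
r_W=(\kappa j_*)^{-1}\kappa\colon{\mc S}_*(W)\to{\mc S}_*(N).
\]
Suppose $W'$ is another tight enlargement, and $u\colon W\times{\bb R}^l\to W'$ is an open embedding with $u(W_i\times{\bb R}^l)\subset W'_i$ and $u_*j_*=j'_*$. The naturality of $\kappa$ then gives
\begin{equation}\label{nat}
r_{W'}u_*=r_W.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We allow noncompact manifolds, and $\dim M\ge\dim N$. Fix a cover of $N$ by tubes. A \emph{model} of $f$ is a tight enlargement $(W,q,j)$ together with an open embedding $e\colon M\times{\bb R}^l\to W$, whose image is disjoint from that of $j$, such that
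\[
e(f^{-1}(N_i)\times{\bb R}^l)\subset W_i,\qquad qe=f\,\pr\ \text{ as oriented maps}.
\]
A model exists by Proposition \ref{handle}, applied to the disjoint union of $M$ and $N\times{\bb R}^{\dim M-\dim N}$. We define
\[
f_*=r_We_*.
\]

\emph{Independence of the model.} Crossing a model with $\bb R$ does not change $f_*$, so consider two models $W^0,W^1$ of the same dimension. Both contain $Q=(M\times{\bb R}^l)\sqcup(N\times{\bb R}^k)$ as an open subset. Form
\[
Z=\big(W^0\times(-\infty,-1)\big)\cup(Q\times{\bb R})\cup\big(W^1\times(1,\infty)\big).
\]
This is Hausdorff, because points with the same last coordinate lie in a common piece. The covers and the oriented maps to $N$ fit together, and make $Z$ an enlargement. Proposition \ref{handle} gives a model $Z'$ containing $Z\times{\bb R}^5$.

Identify each of the two rays with $\bb R$, preserving the direction. This embeds $W^0\times{\bb R}^6$ and $W^1\times{\bb R}^6$ in $Z'$. On $Q\times{\bb R}^6$, both embeddings are isotopic to the given one. By \eqref{nat}, each of $W^0$ and $W^1$ defines the same homomorphism as $Z'$.

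\emph{Embeddings.} If $f$ is an open embedding, take $W=N\times{\bb R}$, with $e$ and $j$ occupying disjoint intervals in the last coordinate. Then $r_W$ is the identity, and $f_*$ is the map in (S2). This proves property 3, and $\id_*=\id$.

Suppose $h\colon M'\times{\bb R}^a\to M$ is an open embedding, and $fh=f'\,\pr$ as oriented maps. A model of $f$ is then also a model of $f'$, so that
\begin{equation}\label{emb}
f'_*=f_*h_*.
\end{equation}

\emph{Homotopy.} Regard a homotopy as an oriented map $\Phi\colon M\times{\bb R}\to N$ that equals $f_0$ on one ray and $f_1$ on the opposite ray. The inclusion of either ray induces the identity of ${\mc S}_*(M)$. By \eqref{emb}, we have $f_{0*}=\Phi_*=f_{1*}$.

\emph{Composition with compatible covers.} Let $g\colon N\to P$ be admissible and oriented, where $P$ has small gap. Suppose we have covers by tubes $(N_a)_{a\in J}$ and $(P_i)_{i\in I}$, and an order preserving $\varphi\colon J\to I$ with $g(N_a)\subset P_{\varphi(a)}$. A superscript will indicate the cover used in the definition of an induced map.

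Let $(W,q,j,e)$ be a model of $f$. Let $Z$ be a model of $gq\colon W\to P$, with embedding $u\colon W\times{\bb R}^l\to Z$. Since $W_a\subset(gq)^{-1}(P_{\varphi(a)})$, we have $u(W_a\times{\bb R}^l)\subset Z_{\varphi(a)}$. Hence $(gq)^I_*$ factors through the homotopy groups of $S_J(W)$. This means that $(gq)^I_*=\psi r_W$ for some $\psi\colon{\mc S}_*(N)\to{\mc S}_*(P)$. Composing with $j_*$ and using \eqref{emb} gives $\psi=g^I_*$. Composing with $e_*$ then gives
\begin{equation}\label{comp}
(gf)^I_*=g^I_*f^J_*.
\end{equation}

\emph{Independence of the cover.} Let $\mc B$ be a countable basis of tubes in $N$. For any $g$ and any cover $(P_i)$ by tubes, the set
\[
J=\{(O,i)\in{\mc B}\times I\colon g(O)\subset P_i\},
\]
with the product order and $N_{(O,i)}=O$, is a cover of $N$ by tubes. It projects to both $\mc B$ and $I$. Take $g=\id$ and apply \eqref{comp} to the two projections. We get $f^I_*=f^J_*=f^{\mc B}_*$, so $f_*$ does not depend on the cover. For general $g$, the same $J$ and \eqref{comp} now give $(gf)_*=g_*f_*$.

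\emph{Compatibility.} A model for $\mc F$ is a model for any smaller family. For the family of all subgroups, the fixed set $W^G$ is a model of $f^G$ over each component of $N^G$. Property 4 therefore follows from (S2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Through the exponential maps, a linear $H$-isomorphism $T_xM\to T_{f(x)}N$ determines a class in $\Gamma_H(x,f(x))$. In the second case, the complex $H$-isomorphisms form a nonempty connected space. So they determine a single class, and these classes form an orientation.

In the first case, admissibility is automatic. At a fixed point, a linear $G$-isomorphism is determined up to homotopy by its effect on the orientations of the two eigenspaces. This is the same as its effect on the orientations of $M^G$ and $M$, so the given data form an orientation of $f$.

A homotopy equivalence of closed manifolds identifies their orientation systems by matching the twisted fundamental classes. This identification is canonical, hence equivariant and compatible with composition and homotopy. Apply it to $f$, to $f^G$, and to their homotopy inverses. Then $f_*$ is invertible by Theorem \ref{main}.
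\end{proof}

\section{The Gap and the Orientation}

The first example is a knotted action, in the spirit of the counterexamples to the generalized Smith conjecture \cite{gi}.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $\Delta$ be the binary icosahedral group. Let $\Sigma$ be the boundary of the product of a punctured Poincar\'e sphere with $D^4$. It is a homology $6$-sphere with fundamental group $\Delta$. Choose $a\in\Delta$ of order $3$ or $5$, different from $p$.

Let $G$ rotate the second factor of $\Sigma\times S^1$. In the quotient $\Sigma\times(S^1/G)$, take the graph of a loop representing $a$, and let $E$ be its exterior. Then $\pi_1E=\Delta\times{\bb Z}$, and $E$ fibres over the circle with acyclic fibre. The graph lifts to an invariant circle with neighborhood $S^1\times D^6$. Replace this neighborhood by $D^2\times S^5$, with $G$ rotating $D^2$. The result is a homology sphere $M$ with fixed set $S^5$.

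The group $\pi_1M$ is $\Delta\times{\bb Z}$ modulo the normal closure of $(a^p,1)$, so the image of $a^p$ is central. The nontrivial quotients of $\Delta$ are $\Delta$ and $A_5$, and $a^p$ is central in neither. Thus $\Delta$ has trivial image, and then so does $\bb Z$. Therefore $M$ is a homotopy sphere.

For a fixed point $x$, let $N=T_xM\cup\infty$. The collapse map $M\to N$ has degree one on the total spaces and on the fixed sets, so it is an equivariant homotopy equivalence. It is clearly admissible. Since $M$ and $M^G$ are simply connected, its germ at $x$ extends by transport to an orientation.

Now work relative to the fixed set. At a fixed point, the local fundamental group of the free stratum is $\bb Z$. The assembly map $H(S^1;L({\bb Z}))\to L({\bb Z}[{\bb Z}])$ is an equivalence by Shaneson splitting, and the Whitehead spectrum of the group $\bb Z$ vanishes in degrees $\le1$. So deleting the fixed set changes neither homology term in (S1). It does not change $L$ or $K$ either. We obtain
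\[
{\mc S}_G(M,\rel M_s)={\mc S}(E),\qquad
{\mc S}_G(N,\rel N_s)={\mc S}(S^1\times D^6)=0.
\]
Consider the ordinary surgery sequence
\[
H_8(E;L({\bb Z}))\to L^s_8({\bb Z}[\Delta\times{\bb Z}])\to{\mc S}(E).
\]
The first group has rank $1$, because $E$ is a homology circle. The second contains $L^s_8({\bb Z}\Delta)$ as a summand. This summand has rank $9$, the number of irreducible real representations of $\Delta$ \cite[Chapter 13A]{wall}. Thus ${\mc S}(E)$ has rank $\ge8$.

Finally, $\pi_0S(S^5)={\bb Z}$ and $\pi_1S(S^5)=0$. The exact sequence for restriction to the fixed set shows that ${\mc S}_G(M)$ has rank $\ge8$, while ${\mc S}_G(N)$ has rank $\le1$.
\end{proof}

The second example combines Cappell's form over the infinite dihedral group \cite{c} with a theorem of Cappell and Shaneson \cite{cs,hmtw}: the product of the Kervaire problem with $S^3/Q_8$ has nonzero obstruction in $L_1^h({\bb Z}Q_8)$.

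We need two more facts about the simple obstruction spectrum $L^s$ \cite{bq,w}. First, the loop of the Rothenberg fibration
\[
L^s(X)\to L(X)\to\hat H(K(X))
\]
maps naturally to the third fibration of (S1), through the connecting maps of the first two. The resulting map $\omega\colon\Omega L^s(X)\to S(X)$ is Wall realization. Second, for $X=F\times{\bb H}$, the boundary map of the fibration
\begin{equation}\label{bq}
L^s(X,\rel F)\to L^s(X)\to L^s(F)
\end{equation}
is the product with $S^3/G$.

\begin{proof}[Proof of Theorem \ref{quat}]
The $2\rho$ theorem \cite{cwy2} says that restriction to the fixed set is split surjective when the normal bundle is twice a complex $G$-bundle. This applies to ${\bb H}^2$.

Let $D=\pi_1F=\langle a,b\mid a^2=b^2=1\rangle$. Let $\xi\in L_6^s({\bb Z}D)$ be given by the skew quadratic form
\[
\begin{pmatrix}a&1\\0&b\end{pmatrix}.
\]
We will show that $\omega(\xi)\in{\mc S}(F)$ does not lift to $X=F\times{\bb H}$.

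Cover $F$ by two punctured projective spaces and their intersection $S^4\times{\bb R}$, and pull the cover back to $X$. Denote the three element poset by $I$. On the two strata, the square of fundamental groups is $1\to\langle a\rangle,\langle b\rangle\to D$ and its product with $G$.

The retractions of $D$ onto $\langle a\rangle$ and $\langle b\rangle$ show that, on each stratum, the homotopy pushout of the three Whitehead spectra injects on homotopy groups into the fourth. Hence $K(F;I)$ and $K(X;I)$ have no homotopy above degree $1$, and the truncation in \eqref{rel} has no effect. Since $I$ is finite, the map of Rothenberg fibrations gives equivalences
\[
\Omega L^s(X;I)\simeq S_I(X),\qquad \Omega L^s(F;I)\simeq S_I(F),
\]
compatible with restriction to $F$.

Suppose $\omega(\xi)$ lifts. Then the class of $\xi$ in $\pi_1L^s(F;I)$ lifts to $\pi_1L^s(X;I)$. By \eqref{bq}, the class of $\xi\times S^3/G$ vanishes in $\pi_0L^s(X,\rel F;I)$. The maps $L^s_*({\bb Z}G)\to L^s_*({\bb Z}[{\bb Z}/2\times G])$ are injective, so this means that
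\begin{equation}\label{sum}
\xi\times S^3/G\in\text{image}\Big(L_9^s({\bb Z}G[\langle a\rangle])\oplus L_9^s({\bb Z}G[\langle b\rangle])\to L_9^s({\bb Z}G[D])\Big).
\end{equation}

For a finite $D$-set $A$, the permutation representation ${\bb Z}D\to M_{|A|}({\bb Z})$ carries the involution to transposition. For $R={\bb Z}$ or ${\bb Z}G$, it therefore induces $\theta_A\colon L^h_*(R[D])\to L^h_*(R)$. By the product formula \cite{r}, these maps commute with the product with $S^3/G$.

Let $A=\{1,2,3\}$ with $a=(12)$, $b=(23)$, and let $A'=\{1,2,3\}$ with $a=b=(12)$. The two sets are isomorphic over $\langle a\rangle$, and also over $\langle b\rangle$. So $\theta=\theta_{A'}-\theta_A$ vanishes on the image in \eqref{sum}.

The form $\theta_A(\xi)$ has a symplectic basis $e_t,f_t$, indexed by $t\in A$. The quadratic function is $1$ on $e_t$ exactly when $at=t$, and is $1$ on $f_t$ exactly when $bt=t$. So its Arf invariant counts the points fixed by $D$. There are none in $A$, and there is one in $A'$. Therefore $\theta(\xi)$ is the Kervaire element. By the theorem of Cappell and Shaneson, $\theta(\xi\times S^3/G)\ne0$ in $L_9^h({\bb Z}G)$. This contradicts \eqref{sum}.
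\end{proof}

\section{Comments}

With periodic spectra, a structure has a local index on each stratum. It is the image of the normal invariant in the top homology of the stratum with coefficients in $L_0({\bb Z})$, and its vanishing singles out manifolds among homology manifolds. For manifolds of the same dimension, $f_*$ preserves this vanishing. To see this, take $y\in N_H$ and cover $N$ by a basis of tubes. Over a tube centered at $y$, all isotropy groups in a model are subconjugate to $H$, so the $H$-term of (S4) is a quotient of $L$. On this quotient, the map of homology terms is the ordinary map in $L({\bb Z})$-homology, relative to the complements of the orbit of $y$ and of its preimage. That map commutes with truncation of the coefficients to $L_0({\bb Z})$.

The idea of defining $f_*$ by an embedding comes from \cite[p.~82]{w}. Its equivariant form is considered in \cite[Section 4]{cwy}, where two difficulties are pointed out. Embedding in a large representation creates new strata, and the normal representation may not be a periodicity representation. Our construction adds only trivial Euclidean factors, and the retraction $r_W$ does the work of the periodicity isomorphism. A condition near the $1$-skeleton, similar to our orientation, already appears in the $2\rho$ theorem \cite{cwy2}.

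The proof of Theorem \ref{main} also gives ${\mc S}_G(M)\to{\mc S}_G(N\times D^k)$ when $\dim M=\dim N+k$. Whenever the periodicity theorem of \cite{wy2} applies, one may moreover multiply either manifold by the disk in twice a complex representation before asking for an orientation. Theorem \ref{quat} shows that such representations cannot be replaced by all those whose fixed sets have dimensions divisible by four.

It is asked in \cite{cwy2} whether fixed sets of semi-free quaternionic actions can always be replaced in the topological category, after a positive result for certain simply connected fixed sets. Theorem \ref{quat} shows that the answer is negative if the fixed set may have infinite fundamental group. The same proof applies to the closed manifold $F\times S({\bb H}\oplus{\bb R})$, with the structure $\omega(\xi)$ on one fixed component and the trivial structure on the other.

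We have not found the weakest possible hypothesis on $f$. Corresponding fixed sets may have equal dimensions and matching orientation systems, while $f$ has no orientation in our sense. This can happen, for instance, when the tangent representations are Galois conjugate. Corollary \ref{cor} shows that the case does not arise for smooth involutions. For general $G$, we do not know whether such maps act on the full isovariant structure set.

\begin{thebibliography}{99}

\bibitem{bq} W. Browder, F. Quinn: A surgery theory for $G$-manifolds and stratified sets. Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 27--36.

\bibitem{c} S. Cappell: On connected sums of manifolds. Topology 13 (1974), 395--400.

\bibitem{cs} S. Cappell, J. Shaneson: A counterexample on the oozing problem for closed manifolds. Lecture Notes in Math. 763, Springer, 1979, 627--634.

\bibitem{cwy} S. Cappell, S. Weinberger, M. Yan: Functoriality of isovariant homotopy classification. arXiv:0909.5005.

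\bibitem{cwy2} S. Cappell, S. Weinberger, M. Yan: Replacement of fixed sets for compact group actions: the $2\rho$ theorem. arXiv:0909.5002.

\bibitem{cmw} S. Costenoble, J. P. May, S. Waner: Equivariant orientation theory. Homology Homotopy Appl. 3 (2001), 265--339.

\bibitem{gi} C. Giffen: The generalized Smith conjecture. Amer. J. Math. 88 (1966), 187--198.

\bibitem{hmtw} I. Hambleton, R. J. Milgram, L. Taylor, B. Williams: Surgery with finite fundamental group. Proc. London Math. Soc. 56 (1988), 349--379.

\bibitem{lm} W. L\"uck, I. Madsen: Equivariant $L$-theory I, II. Math. Z. 203 (1990), 503--526; 204 (1990), 253--268.

\bibitem{htt} J. Lurie: Higher Topos Theory. Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem{ha} J. Lurie: Higher Algebra. 2017.

\bibitem{na} M. Nagata: Functoriality of isovariant structure sets and the gap hypothesis. RIMS K\^oky\^uroku 1732 (2011).

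\bibitem{q} F. Quinn: Homotopically stratified sets. J. Amer. Math. Soc. 1 (1988), 441--499.

\bibitem{r} A. Ranicki: The algebraic theory of surgery II. Proc. London Math. Soc. 40 (1980), 193--283.

\bibitem{sch} R. Schultz: Isovariant mappings of degree 1 and the gap hypothesis. Algebr. Geom. Topol. 6 (2006), 739--762.

\bibitem{wall} C. T. C. Wall: Surgery on Compact Manifolds. Academic Press, 1970.

\bibitem{w} S. Weinberger: The Topological Classification of Stratified Spaces. Univ. of Chicago Press, 1994.

\bibitem{wy1} S. Weinberger, M. Yan: Equivariant periodicity for abelian group actions. Adv. Geom. 1 (2001), 49--70.

\bibitem{wy2} S. Weinberger, M. Yan: Equivariant periodicity for compact group actions. Adv. Geom. 5 (2005), 363--376.

\end{thebibliography}

\end{document}
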